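\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\Delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ord}{\mathcal{O}}

\numberwithin{equation}{section}

\begin{document}
\title[Twisted Alexander vanishing order and affine actions]
{Twisted Alexander vanishing order of knots and affine actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishikawa, Morifuji and Suzuki proved that a (smallest) twisted Alexander
vanishing group of one knot is a (smallest) such group of infinitely many
hyperbolic knots, and that every twisted Alexander vanishing group of order
$pqr$ occurs as a smallest one. We give simpler proofs of both theorems.
Elementary facts about affine actions replace the formulas for periodic and
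satellite knots, and no twisted Alexander polynomial has to be computed.
\end{abstract}

\maketitle

\section{Introduction}

Lin \cite{Lin} and Wada \cite{Wada} refined the Alexander polynomial of a knot
$K\subset S^3$ by means of a representation of the knot group $G(K)$. The
refined polynomial can be zero. A finite group $G$ with regular representation
$\rho$ is a \textit{twisted Alexander vanishing (TAV) group of $K$} if
$\D_K^{\rho\circ f}(t)=0$ for some epimorphism $f\colon G(K)\to G$. By Friedl
and Vidussi \cite{FV}, such a group exists whenever $K$ is not fibered. The least
order of such a group is the \textit{TAV order} $\ord(K)$, and the groups
attaining it are the \textit{smallest} TAV groups of $K$.

When no knot is named, a \textit{TAV group} means a TAV group of at least one
knot. Ishikawa, Morifuji and Suzuki determined these groups. Below, $G'$ stands
for the commutator subgroup of $G$.

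\begin{theorem}[{\cite[Theorem~1.5]{IMS23}}]\label{thm:char}
The TAV groups are the finite groups $G$ which are normal closures of one element
and for which $|G'|$ has at least two distinct prime divisors.
\end{theorem}

In the sequel \cite{IMS25} they asked which knots have a given TAV group and
which integers are TAV orders. Their main answers are the following two
realization theorems, which reappear in \cite{IMS26a}.

\begin{theorem}[{\cite[Theorem~1.6]{IMS25}}]\label{thm:main-1}
Every TAV group is a TAV group of infinitely many hyperbolic knots. A group which
is a smallest TAV group of some knot is a smallest TAV group of infinitely many
hyperbolic knots.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.8]{IMS25}}]\label{thm:main-2}
If the order of a TAV group $G$ is a product $pqr$ of three primes, then $G$ is a
smallest TAV group of infinitely many hyperbolic knots. These knots therefore have
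TAV order $pqr$.
\end{theorem}

The proofs in \cite{IMS25} track the twisted Alexander polynomial through two
constructions. For periodic knots they use the twisted Murasugi formula of
Hillman, Livingston and Naik \cite{HLN}, together with the nonvanishing of a
two-variable polynomial and a bound on its degree. For satellite knots they use
the divisibility theorem of \cite{KSW} and a Mayer--Vietoris computation in an
infinite covering.

Our aim is to prove Theorems \ref{thm:main-1} and \ref{thm:main-2} without any of
these tools. The polynomial vanishes exactly when the knot group has an affine
action of a certain kind, over the field $\Q(t)$, with no fixed point. To exclude
small TAV groups, we show that the corresponding actions come from a simpler
knot. For periodic knots, the reason is that a matrix over $\Q(t)$ of bounded size
cannot have large prime order. For satellite knots, it is the uniqueness of roots
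in a group of affine maps. The first argument treats vanishing and nonvanishing
together, and so it gives the following stronger form of Theorem
\ref{thm:main-1}.

\begin{theorem}\label{thm:main-3}
Let $K$ be a knot having a TAV group, and let $N$ be a positive integer. There are
infinitely many hyperbolic knots whose TAV groups of order at most $N$ are exactly
those of $K$.
\end{theorem}

Both assertions of Theorem \ref{thm:main-1} follow: take a knot $K$ of which $G$
is a TAV group (respectively, a smallest one), and put $N=|G|$.

The two families of knots we use are those of \cite{IMS25}. From that paper we
also keep the braid action on homomorphisms to a finite group, the route to
hyperbolicity through Thurston's theorems, and a count of Sylow subgroups. These
steps are written out below, and no statement of \cite{IMS25} is assumed. Of
Theorem \ref{thm:char} we need only the necessity of the condition on $|G'|$ (see
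\cite{IMS26b} for a short proof), and only to identify the group $G$ in Theorem
\ref{thm:main-2}.

Section \ref{sec:2} contains the fixed point criterion and two facts about affine
maps. We prove Theorem \ref{thm:main-3} in Section \ref{sec:3} and Theorem
\ref{thm:main-2} in Section \ref{sec:4}. Section \ref{sec:5} records two
by-products.

\section{Preliminaries}\label{sec:2}

\subsection{Twisted Alexander polynomials}

We write $E_K$ for the exterior of a knot or link $K$, and $G(K)=\pi_1(E_K)$. For
an oriented knot, $\phi\colon G(K)\to\Z$ is the abelianization. Let
$f\colon G(K)\to H$ be a homomorphism to a finite group, and let $\gamma\in G(K)$
act on the group ring $\Z[t^{\pm1}][H]$ by right multiplication by
$t^{\phi(\gamma)}f(\gamma)$. The \textit{twisted Alexander polynomial}
$\D_K^{\rho\circ f}(t)$ is the order of the $\Z[t^{\pm1}]$-module
$H_1(E_K;\Z[t^{\pm1}][H])$. Thus it is zero if and only if this module is not
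torsion.

Let $V_H=\Q(t)[H]$ be the group algebra, and let $\Gamma_H$ be the group of affine
maps
\[
V_H\to V_H,\qquad w\mapsto t^jhw+v\qquad(j\in\Z,\ h\in H,\ v\in V_H).
\]
We call $j$ the \textit{degree} and $h$ the \textit{rotation part} of the map;
both define homomorphisms on $\Gamma_H$. Given a group $\pi$ with homomorphisms
$\phi\colon\pi\to\Z$ and $f\colon\pi\to H$, a \textit{lift} of $f$ is a
homomorphism $g\colon\pi\to\Gamma_H$ of the form
\[
g(\gamma)(w)=t^{\phi(\gamma)}f(\gamma)w+c(\gamma).
\]
This formula defines a homomorphism if and only if $c$ satisfies the cocycle
condition $c(\gamma\gamma')=c(\gamma)+t^{\phi(\gamma)}f(\gamma)c(\gamma')$. Hence
the lifts of $f$ form a vector space $Z^1(\pi;V_H)$ over $\Q(t)$. A \textit{fixed
point} of $g$ is a point of $V_H$ fixed by all of $g(\pi)$.

The next lemma is a standard reformulation in the spirit of Burde \cite{Burde} and
de Rham \cite{dR}. Closely related twisted versions appear in \cite{SW} and
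\cite[Theorem~4.2]{IMS23}.

\begin{lemma}\label{lem:criterion}
$\D_K^{\rho\circ f}(t)=0$ if and only if $f$ has a lift with no fixed point.
\end{lemma}

\begin{proof}
Since $\Q(t)$ is the field of fractions of $\Z[t^{\pm1}]$, the polynomial vanishes
if and only if $H_1(E_K;V_H)\ne0$. The pairing which assigns to $(v,w)$ the
coefficient of the identity in $vw$ identifies the dual of the right module $V_H$
with the left module $V_H$. So the dual space of $H_1(E_K;V_H)$ is
$H^1(E_K;V_H)=H^1(G(K);V_H)$. Finally, a lift fixes $w$ if and only if its cocycle
is the coboundary $\gamma\mapsto w-t^{\phi(\gamma)}f(\gamma)w$.
\end{proof}

\subsection{Affine maps}

For a subgroup $H_0\subset H$, the elements of $\Gamma_H$ with degree zero and
rotation part in $H_0$ form a group $V_H\rtimes H_0$. It contains $H_0$, so part
(ii) below, a familiar property of groups with unique roots, applies in
particular to every finite group of order prime to $\ell$.

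\begin{lemma}\label{lem:affine}
\begin{itemize}
\item[(i)]
If the center of a subgroup of $\Gamma_H$ contains an element of nonzero degree,
then the subgroup has a fixed point.
\item[(ii)]
Let $\ell$ be a prime not dividing $|H_0|$, and let $\xi,\eta\in V_H\rtimes H_0$.
If $\xi^\ell$ commutes with $\eta$, then so does $\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $j\neq0$, then $(t^jh)^{|H|}=t^{j|H|}$ is a scalar other than $1$, so $1$
is not an eigenvalue of $t^jh$. An element of nonzero degree therefore has exactly
one fixed point, and every map commuting with it fixes that point.

(ii) The maps $\xi$ and $\xi'=\eta\xi\eta^{-1}$ have the same $\ell$-th power. As
the $\ell$-th power map of $H_0$ is bijective, they have the same rotation part,
say $\xi(w)=hw+v$ and $\xi'(w)=hw+v'$. Then $d=v-v'$ satisfies
\[
(1+h+\cdots+h^{\ell-1})d=0.
\]
Multiplying by $h-1$ gives $h^\ell d=d$. Since $h$ is a power of $h^\ell$, we get
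$hd=d$, and the displayed equation becomes $\ell d=0$. Thus $\xi=\xi'$.
\end{proof}

\section{Hyperbolic knots with given TAV groups}\label{sec:3}

In this section we prove Theorem \ref{thm:main-3}. Let $K$ be a knot having a TAV
group. By Alexander's theorem and stabilization, $K$ is the closure of a braid
$b\in B_n$ with $n$ an odd prime. For $k\geq1$ prime to $n$, the closure $K_k$ of
$b^k$ is a knot, and $K_1=K$.

\subsection{TAV groups of braid powers}

Let $\beta$ be the Artin automorphism of the free group
$F_n=\la x_1,\dots,x_n\ra$ defined by $b$. Then
\[
G(K_k)=\la x_1,\dots,x_n\mid \beta^k(x_i)=x_i\ (1\leq i\leq n)\ra
\]
(see \cite[Chapter~2]{Birman}). Thus a homomorphism on $G(K_k)$ is the same as a
homomorphism $g$ on $F_n$ with $g\circ\beta^k=g$. For every $k$, the
abelianization is the map $\phi\colon F_n\to\Z$ with $\phi(x_i)=1$.

\begin{proposition}\label{pro:power}
Let $H$ be a finite group and $k$ a prime with $k>|H|^n$ and $k-1>n|H|$. Then $H$
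is a TAV group of $K_k$ if and only if it is a TAV group of $K$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:criterion}, it suffices to show that $G(K_k)$ and $G(K)$ have
the same homomorphisms to $H$ and the same lifts of them, all regarded as maps on
$F_n$. Whatever is fixed by $\beta$ is fixed by $\beta^k$, so only the converse
needs proof.

Let $f\colon F_n\to H$ satisfy $f\circ\beta^k=f$. Its orbit under $\beta$ has $1$
or $k$ elements and lies in a set with $|H|^n<k$ elements. Hence $f\circ\beta=f$.

Consequently $S(c)=c\circ\beta$ is a linear operator on the space
$Z^1(F_n;V_H)\cong V_H^n$ of lifts of $f$, which has dimension $n|H|$. The
polynomial $\Phi(X)=1+X+\cdots+X^{k-1}$ is irreducible over $\Q$, and hence over
$\Q(t)$. So $\ker\Phi(S)$ is a vector space over the field $\Q(t)[X]/(\Phi)$,
whose degree over $\Q(t)$ is $k-1>n|H|$. This forces $\ker\Phi(S)=0$. Since
$S^k-1=\Phi(S)(S-1)$, every lift fixed by $\beta^k$ is fixed by $\beta$.
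\end{proof}

The operator $S$ is a cohomological form of the twisted Burau map of
\cite{Conway}.

\subsection{Hyperbolicity}

Here \textit{hyperbolic} always means complete hyperbolic of finite volume. We use
three classical results.

\begin{itemize}
\item[(a)]
A mapping class of a sphere with at least four punctures which is neither periodic
nor reducible is pseudo-Anosov, and its mapping torus is hyperbolic (Thurston; see
\cite[Chapter~13]{FM} and \cite{Otal}).
\item[(b)]
If $K\cup A$ is a hyperbolic link, then for all large $k$ the orbifold with
underlying space $S^3\setminus K$ and cone angle $2\pi/k$ along $A$ is hyperbolic
(\cite[Chapter~5]{Thurston}, \cite[Appendix~B]{BP}).
\item[(c)]
The isometry group of a hyperbolic $3$-manifold is finite and, by Mostow--Prasad
rigidity, a topological invariant (see \cite[Chapter~5]{Thurston}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main-3}]
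View $b$ as a mapping class of the open disc with $n$ punctures, that is, of the
sphere with $n+1$ punctures.

Suppose that $b$ is reducible. An innermost curve of a reducing system surrounds a
set of $m$ punctures with $1<m<n$. The images of this set under the powers of $b$
are pairwise equal or disjoint, and they cover all $n$ punctures because $K$ is a
knot. So $m$ divides the prime $n$, which is impossible.

Suppose that $b$ is periodic. Then some $b^j$ with $j\geq1$ is the $l$-th power of
the full twist, and $l\neq0$ because $B_n$ is torsion-free and $b\ne1$. Thus
$\beta^j$ is conjugation by $(x_1\cdots x_n)^{\pm l}$. This element is therefore
central in $G(K)$, and its image under $\phi$ is $\pm nl\neq0$. By Lemmas
\ref{lem:affine}(i) and \ref{lem:criterion}, $K$ has no TAV group, contrary to the
assumption.

The mapping torus of $b$ is $S^3\setminus(K\cup A)$, where $A$ is the braid axis,
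so $K\cup A$ is hyperbolic by (a). The manifold $S^3\setminus K_k$ is a $k$-fold
cyclic covering of the orbifold in (b). For large $k$ it is therefore hyperbolic,
with an isometry of order $k$. By (c), each knot type arises for only finitely many
such $k$. Now let $k$ run through the large primes. By Proposition
\ref{pro:power}, the knots $K_k$ have the same TAV groups of order at most $N$ as
$K$.
\end{proof}

\section{TAV groups of order $pqr$}\label{sec:4}

In this section we prove Theorem \ref{thm:main-2}. Let $G$ be a TAV group whose
order is a product of three primes. We begin with its structure (compare
\cite[Proposition~4.1]{IMS25}).

\begin{lemma}\label{lem:structure}
The three primes can be named $p<q<r$ so that $G'$ is cyclic of order $qr$ and $p$
divides $q-1$.
\end{lemma}

\begin{proof}
A group whose order is a product of three primes is soluble, so $G'\neq G$. By
Theorem \ref{thm:char}, we may write $|G'|=qr$ with $q<r$, and $|G/G'|=p$. The
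Sylow $r$-subgroup $R$ of $G'$ is unique, hence normal in $G$. Since
$\mathrm{Aut}(R)$ is abelian, $G'$ centralizes $R$, and so $G'$ is cyclic. The
group $G/R$ is not abelian, so the cyclic group $G/G'$ acts nontrivially on the
group $G'/R$ of order $q$. Hence $p$ divides $q-1$.
\end{proof}

Let $T$ and $J$ be the torus knots of types $(p,qr)$ and $(q,r)$, with groups
\[
G(T)=\la u_1,u_2\mid u_1^p=u_2^{qr}\ra,\qquad G(J)=\la x,y\mid x^q=y^r\ra.
\]
The abelianizations send $u_1,u_2$ to $qr,p$, and $x,y$ to $r,q$. Represent the
commutator $[u_1,u_2]$ by a simple closed curve $\alpha\subset E_T$. After changing
crossings of $\alpha$ with itself, we may assume that it is unknotted in $S^3$.
Write $\mu$ and $\lambda$ for meridians and preferred longitudes, and glue $E_J$ to
the solid torus $E_\alpha$ so that
\begin{equation}\label{eq:glue}
\mu_J=\lambda_\alpha,\qquad \lambda_J=\mu_\alpha.
\end{equation}
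The result is $S^3$, and $T\subset E_\alpha$ becomes a satellite knot $L$. By van
Kampen's theorem, $G(L)$ is the free product of $G(T\cup\alpha)$ and $G(J)$ modulo
the relations \eqref{eq:glue}. Killing $\mu_\alpha$ in $G(T\cup\alpha)$ gives
$G(T)$, and we choose base points so that $\lambda_\alpha$ goes to $[u_1,u_2]$. We
will use the following observation.

\begin{itemize}
\item[$(*)$]
\textit{If $g$ is a homomorphism on $G(L)$ and $g(G(J))$ is abelian, then the
restriction of $g$ to $G(T\cup\alpha)$ induces a homomorphism on $G(T)$ with the
same image as $g$.}
\end{itemize}

Indeed, $g(\mu_\alpha)=g(\lambda_J)$ is trivial, and $g(G(J))$ is generated by
$g(\mu_J)=g(\lambda_\alpha)$. Applying this to the abelianization of $G(L)$, we
see that it kills $\mu_J=\lambda_\alpha$. Thus $G(J)$ maps into $G(L)'$.

\begin{proposition}\label{pro:vanish}
$G$ is a TAV group of $L$.
\end{proposition}

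\begin{proof}
Sending $u_1$ to an element of order $p$ and $u_2$ to a generator of $G'$ defines
an epimorphism $f_0\colon G(T)\to G$. Put $a=f_0([u_1,u_2])$. The subgroup
$\la a\ra$ of the cyclic group $G'$ is normal in $G$ with abelian quotient. So it
equals $G'$, and $a$ has order $qr$.

Let $x$ and $y$ act on $V_G$ as rotations about the points $1$ and $0$:
\[
g(x)(w)=a^r(w-1)+1,\qquad g(y)(w)=a^qw.
\]
Both $g(x)^q$ and $g(y)^r$ are the identity, so this defines $g$ on $G(J)$. The
image lies in the metabelian group of all maps $w\mapsto a^jw+(1-a)v$ with $j\in\Z$
and $v\in V_G$. A preferred longitude lies in the second commutator subgroup of the
knot group, so $g(\lambda_J)$ is the identity. The rotation part of $g$ is the
abelianization of $G(J)$ followed by $j\mapsto a^j$. Hence, for some $w_0\in V_G$,
\[
g(\mu_J)(w)=aw+(1-a)w_0=a(w-w_0)+w_0.
\]
Now let $G(T\cup\alpha)$ act through its quotient $G(T)$ by
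\[
g(\gamma)(w)=t^{\phi(\gamma)}f_0(\gamma)(w-w_0)+w_0\qquad(\gamma\in G(T)).
\]
The relations \eqref{eq:glue} hold, so we obtain $g\colon G(L)\to\Gamma_G$. A
meridian of $L$ acts with degree one, so $g$ is a lift of its rotation part
$f\colon G(L)\to G$, which is onto because $f_0$ is.

A fixed point $w$ of $g$ would satisfy $(1-a^r)(w-1)=0$ and $(1-a^q)w=0$. Then
$(1-a^q)(1-a^r)$ would annihilate $w-(w-1)=1$. But this product is nonzero, since
$1,a^q,a^r,a^{q+r}$ are distinct elements of $G$. So $g$ has no fixed point, and
Lemma \ref{lem:criterion} applies.
\end{proof}

\begin{proposition}\label{pro:divide}
If $H$ is a TAV group of $L$, then $qr$ divides $|H'|$.
\end{proposition}

\begin{proof}
Suppose that $q$ or $r$ does not divide $|H'|$, and let $g$ be any lift of a
homomorphism $G(L)\to H$. Since $G(J)$ maps into $G(L)'$, we have
$g(G(J))\subset V_H\rtimes H'$. By the relation $x^q=y^r$ and Lemma
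\ref{lem:affine}(ii), $g(G(J))$ is abelian. By $(*)$, the image of $g$ is a
quotient of $G(T)$, in which a meridian has degree one. The image of $u_1^p$ is
central and has degree $pqr$, so $g$ has a fixed point by Lemma
\ref{lem:affine}(i). By Lemma \ref{lem:criterion}, $H$ is not a TAV group of $L$.
\end{proof}

The count of Sylow subgroups in the next proof is adapted from
\cite[Lemma~4.4]{IMS25}.

\begin{proof}[Proof of Theorem \ref{thm:main-2}]
By Proposition \ref{pro:vanish} and Theorem \ref{thm:main-3} with $N=pqr$, it
suffices to show that $L$ has no TAV group of order less than $pqr$. Suppose that
$H$ is one. By Proposition \ref{pro:divide}, $|H|=sqr$ with $s<p$. As $p$ divides
$q-1$, either $(p,q)=(2,3)$ or $q>2p$. In both cases $2s<q$.

Let $n_q$ and $n_r$ be the numbers of Sylow $q$- and $r$-subgroups of $H$, and
suppose that both exceed $1$. Then $n_q$ divides $sr$ and $n_q>q>s$, so $r$ divides
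$n_q$. Likewise $n_r$ divides $sq$ and is divisible by $q$. Since
$n_q\equiv1\pmod q$ and $n_r\equiv1\pmod r$, the number $n_q+n_r-1$ is a positive
multiple of $qr$. This is impossible, because $n_q+n_r\leq s(r+q)<2sr<qr$.

Hence $H$ has a normal subgroup $P$ of order $q$ or $r$. The order of $H/P$ is
prime to $p$ and to one of $q$ and $r$. Consider an epimorphism $G(L)\to H/P$. By
Lemma \ref{lem:affine}(ii) the image of $G(J)$ is abelian, so $H/P$ is a quotient
of $G(T)$ by $(*)$. The same lemma with $\ell=p$ now shows that $H/P$ is abelian.
Thus $H'\subset P$, which contradicts Proposition \ref{pro:divide}.
\end{proof}

\section{Concluding remark}\label{sec:5}

{\bf (I)}
The knot $L$ was built from $p$, $q$ and $r$ alone. Hence all TAV groups of order
$pqr$ are smallest TAV groups of this one knot. By Theorem \ref{thm:main-3}, they
are simultaneously smallest TAV groups of infinitely many hyperbolic knots
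(compare \cite[Corollary~4.5]{IMS25}).

{\bf (II)}
Theorem \ref{thm:main-3} also controls TAV groups which are not smallest. Let
$\mathcal{V}(G)$ be the set of knots having $G$ as a TAV group. If
$\mathcal{V}(G_1)\setminus\mathcal{V}(G_2)$ is nonempty, then it contains
infinitely many hyperbolic knots, as one sees by taking
$N=\max\{|G_1|,|G_2|\}$. So an inclusion
$\mathcal{V}(G_1)\subset\mathcal{V}(G_2)$ can be tested on hyperbolic knots alone.

\end{document}
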